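\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}

\title[Stability for higher order eigenvalues]{Sharp stability for higher order eigenvalues on the sphere and the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative form of the isoperimetric inequalities for all higher Laplace eigenvalues on the sphere and the projective plane. If the $k$-th eigenvalue is within $\delta$ of its supremum, the metric is within $O(\sqrt\delta)$ of a union of $k$ round pieces, and the relative scales of these pieces are $O(\delta)$. On the sphere we show that both rates are optimal.
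\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a closed connected Riemannian surface $(M,g)$ of area $A_g(M)$, whose Laplacian has eigenvalues $0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\dots$. Let $\Lambda_k(M)$ be the supremum of $\lambda_k(g)A_g(M)$ over all metrics. Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP1}, and Karpukhin \cite{Kar}, proved that
\begin{equation}\label{values}
\Lambda_k(\Sp^2)=8\pi k,\qquad \Lambda_k(\RP)=8\pi k+4\pi\qquad(k\ge1).
\end{equation}
For $k\ge2$ these values are not attained. They are approached by attaching $k-1$ spherical bubbles to the round metric. The stability problem asks whether the deficit
$$\delta(g)=\Lambda_k(M)-\lambda_k(g)A_g(M)$$
controls the distance from $g$ to such a degenerate surface. We solve it for every $k\ge2$.

From now on $M$ is $\Sp^2$ or $\RP$, with the metric $g_0$ of curvature one and its area measure $dA$. By uniformization it suffices to consider metrics $g=\rho g_0$. We allow any continuous positive $\rho$, and we attach to $g$ the scale invariant measure
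$$\mu_g=\lambda_k(g)\,dA_g .$$

We first describe the models. View $\Sp^2$ as the boundary of the hyperbolic ball $(\mathbb H^3,d)$ with centre $o$. Every conformal diffeomorphism $\gamma$ of $\Sp^2$ extends to an isometry of $\mathbb H^3$, and the measure
$$\beta_a=|\nabla\gamma|^2\,dA,\qquad a=\gamma^{-1}(o),$$
depends only on $a$. It is twice the area measure of the round metric $\gamma^*g_0$ and has mass $8\pi$. It is concentrated on a disc of radius about $e^{-d(o,a)}$.

A \emph{configuration} is a $k$-tuple $\ba=(a_1,\dots,a_k)$ of points of $\mathbb H^3$. If $M=\Sp^2$ we put
$$\sigma_i=\beta_{a_i},\qquad d_{ij}=d(a_i,a_j).$$
If $M=\RP$, with covering map $\pi:\Sp^2\to\RP$, we require $a_1=o$ and put
$$\sigma_1=6\,dA,\qquad\sigma_i=\pi_*\beta_{a_i}\ \ (i\ge2),\qquad d_{ij}=\min_\pm d(a_i,\pm a_j).$$
In both cases we set
$$\sigma_\ba=\sum_{i=1}^k\sigma_i,\qquad\eps(\ba)=\max_{i\ne j}e^{-d_{ij}} .$$
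Note that $\sigma_\ba(M)=\Lambda_k(M)$. We write $D(f)=\int_M|\nabla f|^2dA$, and we measure distances in the $H^{-1}$ norm of the model:
$$\|f\|_\ba^2=D(f)+\int_Mf^2\,d\sigma_\ba,\qquad \|\nu\|_{\ba,*}=\sup_{\|f\|_\ba\le1}\int_Mf\,d\nu .$$

Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be $\Sp^2$ or $\RP$ and let $k\ge2$. There are $\delta_0>0$ and $C$, depending only on $k$, such that every metric $g$ with $\delta(g)\le\delta_0$ admits a configuration $\ba$ with
\begin{equation}\label{stab}
\|\mu_g-\sigma_\ba\|_{\ba,*}^2+\eps(\ba)\le C\,\delta(g).
\end{equation}
\end{theorem}

Neither exponent in \eqref{stab} can be improved on the sphere.

\begin{theorem}\label{sharp}
Let $M=\Sp^2$ and $k\ge2$. There are $c,C>0$, depending only on $k$, with the following properties.
\begin{enumerate}
\item If $\eps(\ba)$ is small enough, the metric $g_\ba$ with area measure $\sigma_\ba$ satisfies $c\,\eps(\ba)\le\delta(g_\ba)\le C\eps(\ba)$.
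\item There are smooth metrics $g$ with arbitrarily small deficit such that $\|\mu_g-\sigma_\ba\|^2_{\ba,*}\ge c\,\delta(g)$ for every configuration $\ba$.
\end{enumerate}
\end{theorem}

We give two applications. The first compares $\mu_g$ with the singular limit itself.

\begin{cor}\label{dirac}
Let $M$ be $\Sp^2$ or $\RP$ and let $k\ge2$. For every metric $g$ there are a conformal diffeomorphism $\gamma$ of $M$ and points $x_2,\dots,x_k\in M$ such that
$$\Big\|\gamma_*\mu_g-\lambda_1(g_0)\,dA-8\pi\sum_{i=2}^k\delta_{x_i}\Big\|^2_{(C^1)^*}\le C_k\,\delta(g).$$
\end{cor}

The second gives the cost of imposing an upper bound on the density, as is done in the regularization of Nadirashvili and Sire \cite{NS}.

\begin{cor}\label{rate}
Let $k\ge2$, and let $\Lambda_k^L$ be the supremum of $\lambda_k$ over the metrics $\rho g_0$ of area one on $\Sp^2$ with $\rho\le L$. Then $c_k/L\le8\pi k-\Lambda_k^L\le C_k/L$ for all large $L$.
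\end{cor}

The closest earlier work is that of Karpukhin, Nahon, Polterovich and Stern \cite{KNPS}, who proved stability estimates for $\lambda_1$ and $\lambda_2$. For $\lambda_2$ they compare the measure, in a weak norm, with a smooth measure plus one Dirac mass. Their test maps come from Hersch's method and from folding, which reach only $k\le2$. Further estimates on the deficit in Hersch's inequality are in \cite{WZ}. For general $k$, maximizing sequences and their limits are studied in \cite{NS,Pet,KNPP2,Vin}. We know of no earlier quantitative stability estimate for any $k\ge3$.

As in \cite{NS}, we work with a Schr\"odinger operator. For a finite signed measure $\mu$, let $N(\mu)$ be the negative index, on $C^\infty(M)$, of the form
$$Q_\mu(u)=D(u)-\int_Mu^2\,d\mu .$$
Since $D$ is conformally invariant,
$$N(\mu_g)\le k,\qquad\mu_g(M)=\Lambda_k(M)-\delta(g).$$
We take two ideas from \cite{NS}. One is to enlarge the problem to potentials that change sign. By duality this produces sphere-valued maps, which identify the regular part of any limit (Section \ref{regular}). The other is that each concentration of mass uses up one negative direction, which controls the singular part (Section \ref{singular}). These two sections are qualitative and close in spirit to the papers just quoted and to \cite{Kok}. We include them because we need the conclusion for arbitrary maximizing sequences and at every scale.

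The main new step is in Section \ref{estimate}. We multiply the maps attached to the $k$ pieces in the algebra of octonions. The product has just enough parameters to be made orthogonal to $k$ eigenfunctions, however the bubbles are nested. Rotating the factors then lowers its energy by a multiple of $\eps(\ba)$. The way a test map yields an $H^{-1}$ bound is taken from \cite{KNPS}. Lowering the energy by orienting a bubble goes back to Brezis and Coron \cite{BC}, and the scheme of compactness followed by local analysis to Bianchi and Egnell \cite{BE}.

\section{Proof of Theorem \ref{main}: the regular part}\label{regular}

We use two known results. The first combines \eqref{values} with the fact that allowing the potential to change sign does not raise the supremum; see \cite{GNS} and \cite[\S2.2]{KNPP2}.

\begin{theorem}\label{signed}
Let $j\ge1$. If $W\in L^\infty(M)$ is real valued and $N(W\,dA)\le j$, then $\int_MW\,dA\le\Lambda_j(M)$.
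\end{theorem}

The second is due to Barbosa \cite{Bar} and Ejiri \cite{Eji} on $\Sp^2$, and to Karpukhin on $\RP$. All the statements can be found in \cite[\S\S2--3]{Kar}.

\begin{theorem}\label{harm}
Let $\Phi$ be a nonconstant harmonic map from $M$ to a round unit sphere, and let $\mu=|\nabla\Phi|^2dA$.

If $M=\Sp^2$, then $\mu(M)=8\pi m$ with $m\in\mathbb N$. For $m=1$ we have $\mu=\beta_a$ for some $a$. For $m>1$ we have $N(\mu)\ge m+1$.

If $M=\RP$, then $\mu(M)=4\pi m$ with $m\in\mathbb N$, and $N(\mu)\ge(m-1)/2$. Equality holds only for $m=3$. In that case $\Phi$ is the Veronese map and $\mu=6\,dA$.
\end{theorem}

The aim of this section is the following statement.

\begin{pro}\label{rigid}
Let $\mu\ne0$ be a finite nonnegative measure on $M$ without atoms, with $j=N(\mu)<\infty$. Then $j\ge1$ and $\mu(M)\le\Lambda_j(M)$. In case of equality $j=1$, and $\mu$ is some $\beta_a$ if $M=\Sp^2$, while $\mu=6\,dA$ if $M=\RP$.
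\end{pro}

\subsection{Step 1: Duality}

Separation arguments have been used in this subject since \cite{Nad}. We need the following one.

\begin{lemma}\label{dual}
Let $H\subset H^1(M)$ be a closed subspace of codimension $j\ge1$. There is a sequence $\Psi=(\psi_1,\psi_2,\dots)$ of elements of $H$ such that
$$\sum_i\psi_i^2=1\ \text{ a.e.},\qquad\sum_iD(\psi_i)\le\Lambda_j(M).$$
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda_j(M)$. Let $\mathcal K\subset L^1(M)$ be the set of finite sums $\sum\psi_i^2$ with $\psi_i\in H$ and $\sum D(\psi_i)\le\Lambda$. It is convex and contains $0$.

Suppose that $1$ is not in its closure. By the Hahn--Banach theorem and a rescaling, there is $W\in L^\infty$ with
$$\int W\,dA>\Lambda\ge\int Wq\,dA\qquad\text{for all }q\in\mathcal K .$$
By homogeneity $\int W\psi^2dA\le D(\psi)$ on $H$. Hence $N(W\,dA)\le j$, contrary to Theorem \ref{signed}.

So there are finite families $(\psi_i^m)_i$ in $H$, of total energy at most $\Lambda$, with $\sum_i(\psi^m_i)^2\to1$ in $L^1$. After an orthogonal change of the components, each family is orthogonal in $L^2$ with nonincreasing norms. The numbers $\|\psi_i^m\|_2^2$ are then the eigenvalues of the operator $\Gamma_m=\sum_i\psi_i^m\otimes\psi_i^m$. Let $P_l$ be the projection onto the first $l$ eigenfunctions of $g_0$. By Ky Fan's principle,
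$$\sum_{i>l}\|\psi_i^m\|_2^2\le\operatorname{tr}\big((1-P_l)\Gamma_m\big)\le\frac{\Lambda}{\lambda_l(g_0)} .$$
Along a subsequence, each $\psi_i^m$ converges to some $\psi_i\in H$, weakly in $H^1$ and strongly in $L^2$. The tail bound gives $\sum\psi_i^2=1$, and lower semicontinuity gives the energy bound.
\end{proof}

\subsection{Step 2: Proof of Proposition \ref{rigid}}

We have $j\ge1$ because $Q_\mu(1)<0$.

Every point $x$ has a neighbourhood $U$ such that $Q_\mu\ge0$ on $C_c^\infty(U\setminus\{x\})$. Otherwise there would be infinitely many negative directions with disjoint supports. Since $x$ has zero capacity and $\mu(\{x\})=0$, the inequality extends to $C_c^\infty(U)$. A partition of unity gives $\int u^2d\mu\le C\|u\|_{H^1}^2$.

Thus restriction extends to a bounded map $u\mapsto\tilde u$ from $H^1$ to $L^2(\mu)$, and $Q_\mu$ extends to $H^1$ with the same index. Approximating by smooth functions and using weak continuity, we see that this map commutes with Lipschitz functions of finitely many variables.

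Let $E$ be a $j$-dimensional space on which $Q_\mu$ is negative definite, and let $H$ be its $Q_\mu$-orthogonal complement. Then $Q_\mu\ge0$ on $H$. Take $\Psi$ from Lemma \ref{dual}. The functions $(\sum_{i\le l}\psi_i^2)^{1/2}$ increase to $1$ and converge weakly in $H^1$, so $\sum\tilde\psi_i^2=1$ holds $\mu$-a.e. Therefore
$$0\le\sum_iQ_\mu(\psi_i)\le\Lambda_j(M)-\mu(M),$$
which proves the inequality.

Suppose that equality holds. Then $Q_\mu(\psi_i)=0$ for every $i$, so $\psi_i$ is $Q_\mu$-orthogonal to $H$ as well as to $E$. Hence $\psi_i\in\ker Q_\mu$. Summing the identities $Q_\mu(\psi_i,f\psi_i)=0$ for smooth $f$, we get
$$\mu=|\nabla\Psi|^2dA,\qquad\text{and then}\qquad-\Delta\psi_i=|\nabla\Psi|^2\psi_i .$$

It remains to see that $\Psi$ has a finite dimensional range. We follow H\'elein \cite{Hel}. Let $B_r$ be a disc in a conformal chart and put $e(r)=\mu(B_r)$. The fields $\psi_i\nabla\psi_l-\psi_l\nabla\psi_i$ are divergence free, so on $B_r$ they can be written as $\nabla^\perp b_{il}$. We have
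$$-\Delta\psi_i=\sum_l\nabla^\perp b_{il}\cdot\nabla\psi_l,\qquad\sum_{i,l}|\nabla b_{il}|^2=2|\nabla\Psi|^2 .$$
Let $w_i$ be $\psi_i$ minus the harmonic extension of its boundary values. Wente's inequality (see \cite{Hel}) gives
$$\|\nabla w_i\|_2\le C\sum_l\|\nabla b_{il}\|_2\|\nabla\psi_l\|_2$$
with an absolute constant. By the Cauchy--Schwarz inequality, $\sum_i\|\nabla w_i\|_2^2\le Ce(r)^2$. Consequently
$$e(r/4)\le\tfrac18e(r)+Ce(r)^2\le\tfrac12e(r)$$
on all sufficiently small discs, and so $\mu(B_r)\le Cr^{1/2}$.

Under this growth condition the map $H^1\to L^2(\mu)$ is compact \cite{Maz}. Hence $\ker Q_\mu$ has finite dimension. Thus $\Psi$ is a weakly harmonic map into a finite dimensional sphere, and it is smooth by H\'elein's theorem. Theorem \ref{harm} finishes the proof. \qed

\section{Proof of Theorem \ref{main}: the singular part}\label{singular}

Fix a sequence of metrics $g_n$ with $\delta(g_n)\to0$. Theorem \ref{main} will follow if \eqref{stab} holds along a subsequence, with a constant independent of $n$. We pass to subsequences freely and omit the index $n$. Thus $\mu=\mu_{g_n}$ and $\delta=\delta(g_n)$, limits are taken as $n\to\infty$, and $c,C$ are positive constants independent of $n$.

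For $a\in\mathbb H^3$, put $r=e^{-d(o,a)}$ and let $x\in\Sp^2$ be the end of a ray from $o$ through $a$. Let $z$ be a stereographic coordinate that vanishes at $x$ and has modulus one on the corresponding equator. We set
$$\Pi(z)=\frac{(2z,\,|z|^2-1)}{1+|z|^2},\qquad\mathsf n=\Pi(\infty),\qquad\gamma_a=\Pi(z/r).$$
Then $\gamma_a(a)=o$, and $\beta_a$ has density $8r^2(r^2+|z|^2)^{-2}$ in the coordinate $z$. We use three elementary facts.
\begin{itemize}
\item[(F1)] $\int\operatorname{dist}(\cdot,x)\,d\beta_a\le Cr$.
\item[(F2)] If conformal maps satisfy $\gamma_n(o)\to y\in\Sp^2$, then a subsequence converges to the constant $y$, locally uniformly outside one point.
\item[(F3)] $e^{-d(a,a')}\le Crr'$ as long as $x$ and $x'$ stay a fixed distance apart.
\end{itemize}

\begin{defi}
A \emph{splitting} of order $l$ consists of a subsequence and of Lipschitz functions $\chi_1,\dots,\chi_l:M\to[0,1]$, depending on $n$ and with disjoint supports, such that
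$$D(\chi_i)\to0,\qquad\int\chi_i^2\,d\mu\to m_i>0,\qquad\mu\Big(M\setminus\bigcup_i\{\chi_i=1\}\Big)\to0 .$$
Its \emph{pieces} are the measures $\nu_i=\chi_i^2\mu$.
\end{defi}

\begin{pro}\label{tree}
There are a splitting of order $k$ and configurations $\ba$, with $\eps(\ba)\to0$, such that the following holds.
\begin{enumerate}
\item If $M=\Sp^2$, then $(\gamma_{a_i})_*\nu_i\rightharpoonup^*\beta_o$ for every $i$.
\item If $M=\RP$, then $\nu_1\rightharpoonup^*6\,dA$. For $i\ge2$, the point $a_i$ tends to some $y_i\in\Sp^2$ and the support of $\chi_i$ shrinks to $\pi(y_i)$. The lift of $\nu_i$ to a neighbourhood of $y_i$ satisfies $(\gamma_{a_i})_*\nu_i\rightharpoonup^*\beta_o$. Moreover $y_i\ne-y_j$ for all $i,j\ge2$.
\end{enumerate}
\end{pro}

The function $1$ is a splitting of order one. In any splitting $Q_\mu(\chi_i)<0$ for large $n$, so $l\le k$. We fix a splitting of maximal order $l$.

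\begin{lemma}\label{nosplit}
There is no subsequence along which, for some $i$ and some Lipschitz functions $h:M\to[0,1]$,
$$D(h)\to0,\qquad\nu_i(\{h=0\})\ge c,\qquad\nu_i(\{h=1\})\ge c .$$
\end{lemma}

\begin{proof}
Suppose there is one. We may assume that $h_*\mu$ converges weakly. Choose $t\in(0,1)$ that is not an atom of the limit, and positive numbers $s\to0$ with $D(h)/s^2\to0$. Put
$$\chi^\pm=\chi_i\,\min\big\{1,\ (\pm(h-t)/s-1)_+\big\}.$$
These functions have disjoint supports and $D(\chi^\pm)\to0$. Also $\int(\chi^\pm)^2d\mu\ge c$ and $\mu(\{|h-t|\le2s\})\to0$. Replacing $\chi_i$ by $\chi^+$ and $\chi^-$ gives a splitting of order $l+1$, a contradiction.
\end{proof}

\subsection*{Proof of Proposition \ref{tree}}

We begin with an observation. Suppose that $\nu_i\rightharpoonup^*\nu$, and let $x$ be a point. Logarithmic cut-offs and a diagonal argument give functions $h$ with values in $[0,1]$ and supports shrinking to $x$, such that $D(h)\to0$ and
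$$\liminf\nu_i(\{h=1\})\ge\nu(\{x\}),\qquad\liminf\nu_i(\{h=0\})\ge\nu(M\setminus\{x\}).$$
By Lemma \ref{nosplit}, either $\nu$ has no atoms or it is a single atom.

On $\RP$ we call a piece \emph{projective} in the first case and \emph{spherical} in the second. For a spherical piece we replace $\chi_i$ by $h\chi_i$, which still gives a splitting, and we lift the piece to $\Sp^2$. Pieces that concentrate at the same point are lifted to the same disc. On $\Sp^2$ every piece is called spherical.

For a spherical piece, Hersch's lemma \cite{Her} gives a point $a_i$ such that $(\gamma_{a_i})_*\nu_i$ has barycentre $0$. Let $\bar\nu_i$ be its weak limit. The observation applies to $\bar\nu_i$ as well, using the functions $\chi_i\,(h\circ\gamma_{a_i})$ in Lemma \ref{nosplit}. A single atom cannot have barycentre $0$, so $\bar\nu_i$ has no atoms. For a projective piece, let $\bar\nu_i$ be the limit of $\nu_i$ on $\RP$, and read $\gamma_{a_i}$ as the identity in the rest of this proof.

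If $u$ is a smooth function on the surface carrying $\bar\nu_i$, then
$$Q_\mu\big(\chi_i\,(u\circ\gamma_{a_i})\big)\le\big(D(u)^{1/2}+\|u\|_\infty D(\chi_i)^{1/2}\big)^2-\int u^2\,d(\gamma_{a_i})_*\nu_i .$$
The right side tends to $Q_{\bar\nu_i}(u)$, uniformly on bounded sets of finite dimensional spaces. Since the supports are disjoint,
\begin{equation}\label{sumindex}
\sum_{i=1}^lN(\bar\nu_i)\le k .
\end{equation}

Next, $\chi_i\circ\gamma_{a_i}^{-1}$ converges in $H^1$ to a constant, and this constant is not zero. Otherwise $Q_\mu(\chi_i\,(u\circ\gamma_{a_i}))$ would tend to $-\int u^2d\bar\nu_i$, which is a form of infinite index. Two functions with disjoint supports cannot both tend to nonzero constants. Hence there is at most one projective piece. For the same reason $d(a_i,a_j)\to\infty$ for distinct spherical pieces: otherwise $\gamma_{a_j}\circ\gamma_{a_i}^{-1}$ would converge to a conformal diffeomorphism along a subsequence.

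Let $p\in\{0,1\}$ be the number of projective pieces. By Proposition \ref{rigid} and \eqref{sumindex},
$$\Lambda_k(M)=\sum_im_i\le8\pi\sum_iN(\bar\nu_i)+4\pi p\le8\pi k+4\pi p .$$
So $p=1$ on $\RP$, and on both surfaces equality holds throughout. By Proposition \ref{rigid}, every $N(\bar\nu_i)$ equals $1$, and therefore $l=k$. The projective limit is $6\,dA$. Each spherical limit is a measure $\beta_a$ with barycentre $0$, so it is $\beta_o$.

On $\RP$ we give the projective piece the number $1$. For $i\ge2$ the lifted piece concentrates at a point $y_i$, while its image under $\gamma_{a_i}$ tends to $\beta_o$. So $a_i$ leaves every compact set, and (F2) applied to $\gamma_{a_i}^{-1}$ shows that $a_i\to y_i$. Our choice of lifts gives $y_i\ne-y_j$. Thus all the $d_{ij}$ tend to infinity. \qed

\section{Proof of Theorem \ref{main}: the estimate}\label{estimate}

We keep the objects of Proposition \ref{tree} and put
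$$\eps=\eps(\ba),\qquad\eta=\eps^{3/4},\qquad\gamma_i=\gamma_{a_i},\qquad r_i=e^{-d(o,a_i)} .$$
On $\RP$ we have $r_i\le\eps$ for $i\ge2$. We drop $\ba$ from the notation for the norms.

\subsection{Step 1: The test maps}

We attach to each piece a map $\phi_i:M\to\Sp^7\subset\R^8$. On $\Sp^2$ we take $\phi_i=\gamma_i$, with values in $\Sp^2\subset\Sp^7$.

On $\RP$ we let $\phi_1:\RP\to\Sp^4\subset\Sp^7$ be the Veronese map. It is harmonic and $|\nabla\phi_1|^2=6$. Its five components have mean zero and are orthogonal with equal norms. For $i\ge2$ we truncate $\gamma_i$. Fix a smooth function $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. In the coordinate $z$ attached to $a_i$, put
$$\phi_i=\Pi\Big(\frac z{r_i\,\zeta(|z|)}\Big)\quad\text{on }\pi(\{|z|<1\}),\qquad\phi_i=\mathsf n\quad\text{elsewhere}.$$
This smooth map agrees with $\gamma_i$ for $|z|\le\frac18$. Outside that disc both maps have gradient $O(r_i)$.

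In all cases $|\nabla\phi_i|^2dA\le C\sigma_i$. Moreover:
\begin{itemize}
\item[(P1)] $(\phi_i)_*\nu_i\rightharpoonup^*\omega_i$, where $\omega_i=\beta_o$ for a spherical piece and $\omega_1=(\phi_1)_*(6\,dA)$ for the projective one.
\item[(P2)] For $j\ne i$, the map $\phi_j$ tends to a constant in measure, with respect to $\nu_i$ and with respect to $\sigma_i$.
\end{itemize}
Property (P1) is contained in Proposition \ref{tree}. Property (P2) follows from (F2), applied to $\gamma_j\circ\gamma_i^{-1}$, if $M=\Sp^2$ or if $y_i=y_j$. In the remaining cases, either $\phi_j$ is the Veronese map and the measures concentrate at a point, or $\phi_j\to\mathsf n$ locally uniformly outside a point that the limit measures do not charge.

\begin{lemma}\label{overlap}
For $i\ne j$ and smooth $f$,
$$\int_M|f|\,|\nabla\phi_i||\nabla\phi_j|\,dA\le C\eta\,\|f\| .$$
\end{lemma}

\begin{proof}
On $\Sp^2$ there are conformal cylindrical coordinates $(s,\theta)$ in which $\sigma_i$ and $\sigma_j$ have densities $2\cosh^{-2}s$ and $2\cosh^{-2}(s-d_{ij})$. The function $F(s)=\|f(s,\cdot)\|_{L^2}$ is at most $C\|f\|$ somewhere in $[-1,1]$, and $\int F'^2ds\le D(f)$. So $F(s)\le C(1+|s|)^{1/2}\|f\|$. The integral is therefore at most
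$$C\|f\|\int_\R\frac{(1+|s|)^{1/2}\,ds}{\cosh s\,\cosh(s-d_{ij})}\le C(1+d_{ij})^{3/2}e^{-d_{ij}}\|f\|\le C\eta\|f\| .$$
On $\RP$, lift to $\Sp^2$ and apply this to the pairs $(\pm a_i,\pm a_j)$.
\end{proof}

For $v\in\R^8$ with $|v|<1$, consider the conformal dilation of $\Sp^7$
$$T_v(p)=\frac{v+p_\parallel+\sqrt{1-|v|^2}\;p_\perp}{1+v\cdot p},$$
where $p_\parallel$ and $p_\perp$ are the components of $p$ parallel and orthogonal to $v$. It is smooth in $(v,p)$, its inverse is $T_{-v}$, and it multiplies the metric by $(1-|v|^2)(1+v\cdot p)^{-2}$.

Put $b_i(v)=\int T_v\,d\omega_i$. Since $T_v(p)=p+v-(v\cdot p)p+O(|v|^2)$, we have $b_i(0)=0$, and the derivative of $b_i$ at $0$ is positive definite. Fix $\rho_0>0$ so small that, on the ball $\{|v|\le\rho_0\}$, each $b_i$ is bi-Lipschitz and
\begin{equation}\label{coercive}
b_i(v)\cdot v\ge c|v|^2 .
\end{equation}

Identify $\R^8$ with the octonions, whose product is bilinear and satisfies $|xy|=|x||y|$. Order the indices as $i_1,\dots,i_k$, in such a way that $e^{-d_{i_1i_2}}=\eps$. For $v=(v_1,\dots,v_k)$ with $|v_i|\le\rho_0$, and $R\in SO(8)^k$, we define
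$$q_i=R_i\circ T_{v_i}\circ\phi_i,\qquad\Psi=\Psi_{v,R}=q_{i_k}\big(\cdots q_{i_3}(q_{i_2}q_{i_1})\big):M\to\Sp^7 .$$
When the other factors are fixed, $\Psi$ is the image of $q_i$ under a linear isometry. By the product rule, $|\nabla\Psi|^2-\sum_i|\nabla q_i|^2$ consists of cross terms only. This function and its derivative in $v$ are thus bounded by $C\sum_{i\ne j}|\nabla\phi_i||\nabla\phi_j|$. By Lemma \ref{overlap}, the interaction
$$I(v,R)=D(\Psi)-\sum_iD(q_i)$$
satisfies
\begin{equation}\label{Ibound}
|I(v,R)|\le C\eta,\qquad|I(v,R)-I(w,R)|\le C\eta\,|v-w| .
\end{equation}

We now compute the energy of each factor. For a spherical piece write $v_i=(v_i',v_i'')\in\R^3\times\R^5$, and put $a_i(v')=(T_{v_i'}\circ\gamma_i)^{-1}(o)$. The formula for the conformal factor gives
$$|\nabla(T_{v_i}\circ\gamma_i)|^2dA=\Big(1-\frac{|v_i''|^2}{1-|v_i'|^2}\Big)\beta_{a_i(v')} .$$
On $\RP$, truncation and projection change this identity by $O(\eps^2)\,dA$. For the projective piece put $v_1'=0$, $v_1''=v_1$ and $a_1(v')=o$. Then
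$$D(q_1)=6\int_{\RP}\frac{1-|v_1|^2}{(1+v_1\cdot\phi_1)^2}\,dA\le12\pi\Big(1-\frac25|v_1|^2+C|v_1|^3\Big).$$

Let $\sigma(v')=\sum_i\sigma_i(v')$ be the measure of the configuration $\ba(v')$. Decreasing $\rho_0$ if necessary, we obtain
\begin{gather}
\sum_iD(q_i)\le\Lambda_k(M)-c|v''|^2+C\eps^2,\label{E1}\\
\Big|\sum_i|\nabla q_i|^2dA-\sigma(v')\Big|\le C\big(|v''|+\eps^2\big)\,\sigma_\ba .\label{E2}
\end{gather}
The norms defined by $\ba(v')$ and by $\ba$ are uniformly equivalent, and $\eps(\ba(v'))\le C\eps$.

\subsection{Step 2: Orthogonality}

Let $E$ be the span of the first $k$ eigenfunctions of $g$, corresponding to $\lambda_0,\dots,\lambda_{k-1}$. The form $Q_\mu$ is nonnegative on the orthogonal complement of $E$ in $L^2(\mu)$. We call $v$ \emph{balanced for} $R$ if all the components of $\Psi_{v,R}$ lie in this complement.

\begin{lemma}\label{balance}
For large $n$, every $R$ admits a balanced $v$. The balanced parameters tend to $0$, uniformly in $R$.
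\end{lemma}

\begin{proof}
Let $e_i$ be the projection of $\chi_i$ onto $E$. Then $\|e_i-\chi_i\|^2_{L^2(\mu)}\le D(\chi_i)\to0$, so the $e_i$ form a basis of $E$ for large $n$. Since $|\Psi|=1$,
$$\int\Psi\,e_i\,d\mu=\int\Psi\,d\nu_i+o(1)=O_i(v,R)\,b_i(v_i)+o(1),$$
uniformly in $(v,R)$, by (P1) and (P2). Here $O_i(v,R)$ is the orthogonal matrix obtained by composing $R_i$ with multiplication by the limits of the other factors. It depends continuously on $(v,R)$.

So the continuous maps $G_i(v)=O_i(v,R)^{-1}\int\Psi e_i\,d\mu$ converge uniformly to $b_i(v_i)$. By \eqref{coercive}, for large $n$ we have $G_i(v)\cdot v_i>0$ whenever $|v_i|=\rho_0$. The linear homotopy from $G$ to the identity then has no zero on the boundary of the product of balls. Hence $G$ has a zero. By \eqref{coercive} again, all its zeros tend to $0$.
\end{proof}

\begin{lemma}\label{first}
If $v$ is balanced for $R$, then
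\begin{equation}\label{key}
\|\mu-\sigma(v')\|_*^2+|v''|^2\le C\big(\delta+I(v,R)+C\eta^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We apply $Q_\mu$ to vector valued maps by summing over the components. Since $\int|\Psi|^2d\mu=\Lambda_k(M)-\delta$, inequality \eqref{E1} gives
\begin{equation}\label{small}
0\le Q_\mu(\Psi)\le\delta+I(v,R)-c|v''|^2+C\eps^2 .
\end{equation}

Let $f$ be smooth, and let $U$ be the projection of $f\Psi$ onto the complement of $E$. Since $|\Psi|=1$ and $Q_\mu\ge0$ on that complement,
$$\Big|\int f\,\big(|\nabla\Psi|^2dA-d\mu\big)\Big|=|Q_\mu(\Psi,f\Psi)|=|Q_\mu(\Psi,U)|\le Q_\mu(\Psi)^{1/2}Q_\mu(U)^{1/2}.$$
Moreover
$$Q_\mu(U)\le D(U)\le D(f\Psi)=D(f)+\int f^2|\nabla\Psi|^2dA\le C\|f\|^2 .$$
Together with \eqref{E2} and Lemma \ref{overlap}, this yields
$$\|\mu-\sigma(v')\|_*\le C\big(Q_\mu(\Psi)^{1/2}+|v''|+\eta\big).$$
We square this inequality and use \eqref{small}.
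\end{proof}

\begin{lemma}\label{nondeg}
For large $n$ and all parameters $v,w$, we have $|v'-w'|\le C\|\sigma(v')-\sigma(w')\|_*$.
\end{lemma}

\begin{proof}
Choose a spherical index $i$ for which $|v_i'-w_i'|$ is largest. We test against the components of $\phi_i$, whose norms are bounded.

The measure $\sigma_j(v')-\sigma_j(w')$ has total mass zero and is bounded in absolute value by $C|v'-w'|\,\sigma_j$. By (P2), each $j\ne i$ therefore contributes $o(1)|v'-w'|$. For $j=i$ we may replace $\phi_i$ by $\gamma_i$ and $\sigma_i(\cdot)$ by $\beta_{a_i(\cdot)}$, at the same cost. Finally,
$$\int\gamma_i\,d\beta_{a_i(v')}=\int T_{-v_i'}\,d\beta_o=b_i(-v_i'),$$
and $b_i$ is bi-Lipschitz.
\end{proof}

\subsection{Step 3: Making the interaction negative}

\begin{lemma}\label{rotate}
Suppose that $v\to0$ and $v''=0$. Then for large $n$ there is $R$ with $I(v,R)\le-c\,\eps$.
\end{lemma}

\begin{proof}
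Polarizing $|xy|^2=|x|^2|y|^2$ shows that
$$\mathcal B\big((x\wedge x')\otimes(y\wedge y')\big)=\langle x'y,xy'\rangle-\langle x,x'\rangle\langle y,y'\rangle$$
defines a linear form on $\bigwedge^2\R^8\otimes\bigwedge^2\R^8$. It is not zero: take $x=y=1$ and let $x'=y'$ be an imaginary unit. For maps $q,p:M\to\Sp^7$ we have
\begin{equation}\label{product}
D(qp)=D(q)+D(p)+2\,\mathcal B(A(q,p)),
\end{equation}
where $A$ is the conformally invariant tensor
$$A(q,p)=\int_M\sum_{\alpha=1}^2(q\wedge\partial_\alpha q)\otimes(p\wedge\partial_\alpha p)\,dA ,$$
the derivatives being taken in an orthonormal frame.

Rotating $q$ and $p$ transforms $A$ by the natural action of $SO(8)\times SO(8)$. The average of $\mathcal B(A)$ over the rotations of $q$ alone is zero. So we can rotate $q_{i_3},\dots,q_{i_k}$ in turn in such a way that each new cross term in \eqref{product} is nonpositive, whatever the first two factors are.

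Moreover, the action of $SO(8)\times SO(8)$ is irreducible. On the orbit of a nonzero tensor, $\mathcal B$ therefore has mean zero without vanishing identically. By compactness and homogeneity, its minimum on the orbit of $A$ is at most $-c|A|$. It thus suffices to prove that
\begin{equation}\label{Alower}
|A(q,p)|\ge c\,\eps\quad\text{for }p=T_{v_i'}\circ\phi_i,\ \ q=T_{v_j'}\circ\phi_j,\ \ e^{-d_{ij}}=\eps .
\end{equation}
The roles of $i$ and $j$ can be exchanged here.

Assume first that $M=\Sp^2$, or that $i$ is the projective index. In the former case we compose with $\gamma_i^{-1}$, and in the latter we lift to $\Sp^2$. Then $p$ is harmonic and converges smoothly to an immersion. Up to an isometry of the target, $q$ is the map $\Pi(z/\eps)$, possibly truncated, followed by a dilation that tends to the identity. Let $\mathsf n'$ be the value of $q$ at $z=\infty$.

Since $p$ is harmonic, $p\wedge\nabla p$ is divergence free. So we may replace $q\wedge\partial_\alpha q$ by $(q-\mathsf n')\wedge\partial_\alpha q$ in the definition of $A$. In the coordinate $z$, this expression is bounded by $C\eps^2(\eps+|z|)^{-3}$, and the derivatives of $p$ are bounded. After the substitution $z=\eps w$, dominated convergence gives
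$$\eps^{-1}A(q,p)\longrightarrow\sum_{\alpha=1}^2C_\alpha\otimes\lim\,(p\wedge\partial_\alpha p)(0),\qquad C_\alpha=\int_{\R^2}(\Pi-\mathsf n)\wedge\partial_\alpha\Pi .$$
Symmetry and one integration by parts give
$$C_\alpha=-16\Big(\int_{\R^2}\frac{w_1^2\,dw}{(1+|w|^2)^3}\Big)\,\mathsf n\wedge\mathsf e_\alpha ,$$
where $\mathsf e_1,\mathsf e_2$ are the first two coordinate vectors. Thus $C_1$ and $C_2$ are linearly independent. The limit of $p$ is an immersion, so the limit of $\eps^{-1}A(q,p)$ is nonzero. This proves \eqref{Alower} in these cases.

It remains to treat two spherical pieces on $\RP$. If $y_i\ne y_j$, then (F3) gives $\eps\le Cr_ir_j\le C\eps^2$, which is impossible. So $y_i=y_j$ and $d_{ij}=d(a_i,a_j)$. The supports of the two gradients lift to one open hemisphere, and $A$ can be computed on $\Sp^2$. Removing the truncations changes it by at most
$$Cr_i\int|\nabla\gamma_j|\,dA+Cr_j\int|\nabla\gamma_i|\,dA=o(\eps),$$
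because $r_i,r_j\le\eps$ and both integrals tend to $0$. The case of $\Sp^2$ now applies.
\end{proof}

\subsection*{End of the proof of Theorem \ref{main}}

Let $w$ be balanced for the trivial rotations, and put $v^*=(w',0)$. By Lemmas \ref{balance} and \ref{rotate}, there is $R$ with $I(v^*,R)\le-c\eps$. Let $v$ be balanced for this $R$.

We apply \eqref{key} to $v$ and to $w$, using only the bound $|I|\le C\eta$. With Lemma \ref{nondeg}, this gives
$$|v-v^*|\le|v''|+|v'-w'|\le C\sqrt{\delta+\eta}.$$
By \eqref{Ibound},
$$I(v,R)\le-c\eps+C\eta\sqrt{\delta+\eta}\le-c\eps+\delta+C\eta^{3/2}.$$
Now $\eta^{3/2}=\eps^{9/8}=o(\eps)$. Inserting the last bound in \eqref{key}, we find for large $n$ that
$$\|\mu-\sigma(v')\|_*^2+\eps\le C\delta .$$
This is \eqref{stab} for the configuration $\ba(v')$. \qed

\section{Optimality and applications}

In the next two lemmas $M=\Sp^2$. Fix a nonzero spherical harmonic $Y$ of degree $4$. For small $s\ge0$, let $g_{\ba,s}$ be the metric with area measure $\tau_1+\dots+\tau_k$, where
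$$\tau_1=(1+s\,Y\circ\gamma_{a_1})\,\beta_{a_1},\qquad\tau_i=\beta_{a_i}\quad(i\ge2).$$
Its area is $8\pi k$. We write $\eps=\eps(\ba)$ and assume that it is small.

\begin{lemma}\label{model}
We have $\delta(g_{\ba,0})\le C\eps$ and $\delta(g_{\ba,s})\le C(s^2+\eps^{1/2})$.
\end{lemma}

\begin{proof}
Give $H^1/\R$ the norm $D^{1/2}$. Let $J_i:H^1/\R\to L^2(\tau_i)$ be the map that subtracts the $\tau_i$-mean. By the max-min principle, with the $k$ constraints $\int u\,d\tau_i=0$,
$$\lambda_k(g_{\ba,s})^{-1}\le\Big\|\sum_iJ_i^*J_i\Big\|=\big\|(J_iJ_j^*)_{i,j}\big\| .$$

Let $i\ne j$. Move $a_j$ to $o$, and let $x\in\Sp^2$ be the point attached to $a_i$. The function $w=J_j^*f$ satisfies $\|\Delta w\|_2\le C\|f\|_{L^2(\tau_j)}$. So its H\"older seminorm of exponent $\frac12$ is at most $C\|f\|_{L^2(\tau_j)}$. By (F1),
$$\|J_iw\|^2\le\int|w-w(x)|^2d\tau_i\le C\eps\|f\|^2_{L^2(\tau_j)} .$$
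Thus $\|J_iJ_j^*\|\le C\eps^{1/2}$.

On the diagonal, $\|J_i\|^2=1$ for $i\ge2$. Also $\|J_1\|^2=1+O(s^2)$. Indeed, $Y$ is orthogonal to the products of linear functions, so the first variation of the first eigenvalue vanishes on the whole eigenspace. This proves the second estimate.

Now let $s=0$. The operator $J_iJ_i^*$ is the identity on the span $F_i$ of the components of $\gamma_{a_i}$, and has norm $\frac13$ on $F_i^\perp$. Take unit vectors $f\in F_j$ and $f'\in F_i$ with $i\ne j$. Then $J_j^*f=f$, which is uniformly Lipschitz in the above normalization, while $f'$ is bounded and has mean zero. By (F1),
$$|\langle J_iJ_j^*f,f'\rangle|=\Big|\int(f-f(x))f'\,d\tau_i\Big|\le C\eps .$$
Let $\xi$ and $\xi'$ be the norms of the components of a vector in $\bigoplus F_i$ and in its orthogonal complement. The quadratic form of the block matrix is at most
$$(1+C\eps)\,\xi^2+C\eps^{1/2}\xi\xi'+\big(\tfrac13+C\eps^{1/2}\big)\xi'^2\le(1+C'\eps)(\xi^2+\xi'^2).$$
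This proves the first estimate.
\end{proof}

\begin{lemma}\label{match}
Consider a sequence $g=g_{\ba,s}$ with $\eps\to0$ and $s\to0$, and configurations $\ba'$ with $\|\mu_g-\sigma_{\ba'}\|_{\ba',*}\to0$. After passing to a subsequence and reordering $\ba'$, we have $d(a_i,a_i')\to0$ for all $i$.
\end{lemma}

\begin{proof}
Move $a_i$ to $o$. By Lemma \ref{model}, $\lambda_k(g)\to1$. So $\mu_g$, and with it $\sigma_{\ba'}$, converges weakly to $\beta_o$ plus atoms. Each $\beta_{a_j'}$ converges either to an atom or to some $\beta_a$. Comparing the parts without atoms, we see that exactly one $a_j'$ stays bounded and that it tends to $o$. Distinct $i$ give distinct $j$, because $\eps\to0$.
\end{proof}

\subsection*{Proof of Theorem \ref{sharp}}

The upper bound in (1) is in Lemma \ref{model}. For the lower bound, take any sequence with $\eps(\ba)\to0$, and let $\ba'$ be given by Theorem \ref{main}. By Lemma \ref{match}, $\eps(\ba)\le2\eps(\ba')\le C\delta(g_\ba)$ along a subsequence. This proves (1).

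For (2), take $g=g_{\ba,s}$ with $a_1=o$, $\gamma_{a_1}=\mathrm{id}$, $\eps\le s^4$ and $s\to0$. Then $\delta(g)\le Cs^2$ and $\lambda_k(g)=1+O(s^2)$. It suffices to rule out configurations $\ba'$ with $\|\mu_g-\sigma_{\ba'}\|_{\ba',*}=o(s)$ along a subsequence.

Suppose they exist. By Lemma \ref{match} and (F1), the measures $\beta_{a_i}$ and $\beta_{a_i'}$ differ by $O(s^4)$ in $(C^1)^*$ for $i\ge2$. Also
$$\beta_{a_1'}=\big(1-2v\cdot x+O(|v|^2)\big)\beta_o$$
for some $v\to0$ in $\R^3$. Hence, for each fixed smooth $f$,
$$\int f\,\big(sY+2v\cdot x+O(|v|^2)\big)\,d\beta_o=o(s).$$
Linear functions $f$ give $v=o(s)$. Then $f=Y$ gives $s=o(s)$, a contradiction. \qed

\subsection*{Proof of Corollary \ref{dirac}}

All the measures involved have bounded mass, so we may assume $\delta(g)\le\delta_0$. Take $\ba$ from Theorem \ref{main}, and on $\Sp^2$ move $a_1$ to $o$. Then $\sigma_1=\lambda_1(g_0)\,dA$, and $r_i\le C\delta(g)$ for $i\ge2$. We conclude by (F1) and the bound $\|f\|_\ba\le C\|f\|_{C^1}$. \qed

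\subsection*{Proof of Corollary \ref{rate}}

Place $k$ bubbles with $r_i=CL^{-1/2}$ at fixed distinct points. If $C$ is large, the metric $g_\ba$, scaled to area one, has density at most $L$. Its deficit is $O(1/L)$, by (F3) and Lemma \ref{model}.

Conversely, let $g$ have area one and density at most $L$. We may assume that its deficit is small, and we take $\ba$ from Theorem \ref{main}. Fix a bump function supported in $\Pi(\{|z|<1\})$, and test \eqref{stab} against its composition with $\gamma_{a_i}$. This shows that $\mu_g$ gives mass at least $c$ to a disc of area $O(r_i^2)$. Since $\mu_g\le8\pi kL\,dA$, we get $r_i^2\ge c/L$. By the triangle inequality in $\mathbb H^3$,
$$C\delta(g)\ge\eps(\ba)\ge r_1r_2\ge c/L .\qquad\qed$$

\end{document}
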